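# A Short Analysis of Adaptive Capacity for Matching with Multi-Channel Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** On many matching platforms, some visitors follow recommendations while others arrive with their choice already made. Manshadi, Rodilitz, Saban and Suresh designed the Adaptive Capacity (AC) algorithm for this setting. Their main theorem bounds its competitive ratio in terms of the amount of external traffic, the minimum capacity, and the spread of the conversion probabilities. We give a short, self-contained proof of that theorem for all parameter values. We assign each internal sign-up a truncated exponential weight and bound the total weight from both sides, so no factor-revealing program is needed. The resulting guarantee has a closed form and is at least as large as the original. It also implies their separate theorem for deterministic sign-ups, and extends its tight asymptotic ratio to stochastic sign-ups whenever each visitor's nonzero conversion probabilities are equal.

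## 1. Introduction

A volunteering platform controls only part of its traffic. A visitor who browses the site (*internal traffic*) can be steered toward an opportunity that still needs people. A visitor who follows a direct link (*external traffic*) cannot. The platform therefore risks spending its flexible visitors on positions that external traffic would have filled later.

Manshadi et al. (2025), henceforth MRSS, model this tension as an online matching problem. They show that their AC algorithm beats the classical ratio $1-1/e$ when external traffic is plentiful. (We use the numbering of their revised arXiv version.) Their main guarantee, Theorem 3, rests on a non-convex program with seven families of constraints and variables for every sample path, which is then bounded through five successive transformations. Their Theorem 2, a sharper result for deterministic sign-ups, has a separate proof through a discretized linear program and its dual. This raises the question we address: *is there one elementary argument behind both guarantees?*

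### 1.1. Our Contributions

**A direct proof:** AC discounts an opportunity with fill rate $x$ by $\psi(x)=1-e^{x-1}$. We leave the algorithm unchanged but analyze it with a different function,
$$w(x)=\max\{0,\,1-e^{x+s-1}\},$$
where $s\in[0,1]$ is a free parameter. Since $w$ is a truncated affine function of $\psi$, AC is approximately greedy for $w$ too (Lemma 1). The total weight that an opportunity generates is bounded by a Riemann sum (Lemma 2). Adding the two estimates gives the guarantee.

**A closed-form guarantee:** Our bound (Theorem B) implies the main theorem of MRSS, restated below as Theorem A, and also their Theorem 2. It closes the asymptotic gap between their upper and lower bounds when the maximum conversion probability ratio is $1$ (Corollary 1). None of our proofs invokes an earlier result.

## 2. Related Work

**Online Matching with Multi-Channel Traffic:** The model builds on Karp et al. (1990), Kalyanasundaram and Pruhs (2000), and Mehta et al. (2007), from whom the function $\psi$ comes. The model itself, the algorithm, and the idea of crediting the two channels differently are due to MRSS. Udwani (2025) shows that a different, randomized algorithm attains the optimal ratio for deterministic sign-ups and arbitrary capacities. That analysis also uses a factor-revealing program. We know of no earlier proof of Theorem A besides the original.

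**Primal-Dual Analysis:** Dividing the value of a match between its endpoints is a standard method (Buchbinder et al. 2007, Devanur et al. 2013). Versions for stochastic outcomes appear in Golrezaei et al. (2014), Goyal and Udwani (2023), and Goyal et al. (2025); see Niazadeh and Udwani (2026) for a tutorial. For $s=0$, our two lemmas are the usual estimates of this method, and MRSS use them in a similar form.

It is known that unweighted water-filling can be analyzed with any increasing splitting function (see, e.g., Buchbinder et al. 2023). Capped exponentials such as $1-w$ have been used for random arrivals (Huang et al. 2019) and for matching with advice (Choo et al. 2025). What we add is the observation that this change of function applies to AC even with unequal conversion probabilities, at an explicit cost, and that it captures the benefit of external traffic.

## 3. Model

An instance has opportunities $i\in[n]$ with positive integer capacities $c_i$, and an arbitrary fixed sequence of volunteers $t\in[T]$. Let $\underline c=\min_i c_i$, and write $x^+=\max\{x,0\}$.

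**Volunteer dynamics:** An external volunteer signs up for a fixed target. An internal volunteer $t$ reveals conversion probabilities $\mu_{i,t}\in[0,1]$. If the platform recommends $i$, the volunteer signs up for it with probability $\mu_{i,t}$, independently of the past. The platform may also recommend a dummy opportunity $0$, with $\mu_{0,t}=0$.

**Objective and performance metric:** A sign-up fills one unit of capacity unless the opportunity is already full. An algorithm's value is the expected capacity it fills, and we denote an algorithm and its value by the same symbol. The benchmark $\mathrm{OPT}$ is the best algorithm that knows the whole instance but cannot foresee sign-up decisions. The competitive ratio of AC is the infimum of $\mathrm{AC}/\mathrm{OPT}$ over instances with given values of $\underline c$ and the next two parameters.

**Definition 1 (Effective Fraction of External Traffic).** Let $b_i$ be the smaller of $c_i$ and the number of external volunteers targeting $i$. Let $u_i=c_i-b_i$ and $B=\sum_i b_i$. The *effective fraction of external traffic* (EFET) is $\beta=B/\sum_i c_i$.

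**Definition 2 (Maximum Conversion Probability Ratio).** For $\sigma\ge1$, the *maximum conversion probability ratio* (MCPR) is at most $\sigma$ if $\mu_{j,t}\le\sigma\mu_{i,t}$ for every internal $t$ and all $i,j$ with $\mu_{i,t}>0$.

## 4. Results

### 4.1. The Adaptive Capacity Algorithm

Let $I_{i,t}$ and $X_{i,t}$ count the units of $i$'s capacity filled by internal and external traffic, respectively, through time $t$. The *fill rate* of $i$ is
$$F_{i,t}=\frac{I_{i,t}}{c_i-X_{i,t}}.$$
A full opportunity has fill rate $1$, including in the case $0/0$, and so does the dummy. To each internal volunteer $t$, AC recommends an opportunity maximizing $\mu_{i,t}\,\psi(F_{i,t-1})$.

Write $F_i=F_{i,T}$ for the final fill rate and $A_i=I_{i,T}+X_{i,T}$ for the filled capacity. On every sample path,
$$\frac{I_{i,t}}{c_i}\le F_{i,t}\le F_i\le1\qquad\text{and}\qquad A_i=b_i+u_iF_i. \tag{1}$$
The inequalities hold because both counters are non-decreasing and their sum is at most $c_i$. If $i$ ends up full, both sides of the identity equal $c_i$. Otherwise none of its external sign-ups was wasted, so $X_{i,T}=b_i$ and $I_{i,T}=u_iF_i$.

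### 4.2. Guarantees for General Arrivals

**Theorem A (Lower Bound on AC; MRSS, Theorem 3).** *On instances with EFET $\beta$, minimum capacity $\underline c$, and MCPR at most $\sigma$, the competitive ratio of AC is at least $\max\{\beta,z^*\}$. Here $z^*$ is the least $z\in[0,1]$ satisfying*
$$z\ge e^{-1/\underline c}(1-1/e)\qquad\text{and}\qquad z\ge e^{-1/\underline c}\,\breve g\big((\beta-\sigma+z)^+,\;z-(\beta-\sigma+z)^+\big), \tag{2}$$
*and $\breve g$ is the lower convex envelope, on $\{(x_1,x_2)\in\mathbb R^2_{\ge0}:x_1+x_2\le1\}$, of*
$$g(x_1,x_2)=1-\frac1e+x_1+(1-x_1)\,\psi\Big(\frac{x_2}{1-x_1}\Big)-\psi(x_2).$$

At $x_1=1$, the term with the factor $1-x_1$ is read as $0$. We derive Theorem A from the following statement.

**Theorem B (Closed-Form Lower Bound on AC).** *Under the same hypotheses, for every $s\in[0,1]$ we have $\mathrm{AC}\ge\kappa\,R(s)\,\mathrm{OPT}$, where*
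$$\kappa=\Big(1+\frac1{2\underline c}\Big)^{-1},\qquad R(s)=1-e^{s-1}+\beta s-(\sigma-1)(1-\beta)(e^s-1).$$

Both theorems are proved in Section 5.

### 4.3. Discussion of Results

Put $d=(\sigma-1)(1-\beta)$. Since $R'(s)=\beta-(d+1/e)e^s$, the best choice of $s$ gives
$$R^*:=\max_{s\in[0,1]}R(s)=\begin{cases}1-1/e, & \beta\le d+1/e,\\[2pt] 1+d+\beta\ln\dfrac{\beta}{1+ed}, & \beta>d+1/e.\end{cases}$$
Also $0<R^*\le1$, because $R(0)>0$ and $\beta s\le s\le e^{s-1}$. Setting $\sigma=1$ yields the following.

**Corollary 1 (Equal Conversion Probabilities).** *Let $\rho(\beta)=1-1/e$ for $\beta\le1/e$, and $\rho(\beta)=1+\beta\ln\beta$ otherwise. If the MCPR is $1$, the competitive ratio of AC is at least $\kappa\rho(\beta)\ge\rho(\beta)-1/(2\underline c)$.*

Theorem 2 of MRSS is the bound $\rho(\beta)-2/\underline c$ for the special case $\mu_{i,t}\in\{0,1\}$. Their Theorem 1 shows, using instances of that kind, that no online algorithm has competitive ratio above $\rho(\beta)$. Thus, as capacities grow, AC is optimal on the whole class $\sigma=1$.

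## 5. Proofs of Theorems A and B

### 5.1. Proof of Theorem B

**Step 1: Defining Pseudo-Rewards**

Fix $s\in[0,1]$. For $x\in[0,1]$, let
$$w(x)=\big(1-e^{x+s-1}\big)^+=\big(e^s\psi(x)-(e^s-1)\big)^+,\qquad W(x)=\int_0^x w(r)\,dr.$$
Set $\gamma=1-e^{s-1}$ and $\delta=(\sigma-1)(e^s-1)\ge0$. The function $w$ is non-increasing and $1$-Lipschitz, takes values in $[0,1]$, and has $w(1)=0$. Moreover,
$$x-W(x)+w(x)=\gamma+(x+s-1)^+. \tag{3}$$
Indeed, both sides are continuous, equal $\gamma$ at $x=0$, and have derivative $0$ for $x<1-s$ and $1$ for $x>1-s$.

If internal volunteer $t$ signs up for $i$ under AC, give that volunteer the *pseudo-reward* $L_t=w(F_{i,t-1})$. If there is no sign-up, let $L_t=0$. Let $L=\sum_tL_t$. All sums over $t$ range over internal volunteers.

To describe the benchmark, let $p_{i,t}$ be the probability that $\mathrm{OPT}$ recommends $i$ to $t$, and define the constants
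$$y_i=\min\Big\{u_i,\ \sum_t p_{i,t}\,\mu_{i,t}\Big\},\qquad Y=\sum_i y_i.$$
If $i$ receives $Z_i$ internal sign-ups under $\mathrm{OPT}$, its filled capacity is $b_i+\min\{u_i,Z_i\}$. Since $\mathrm{OPT}$ cannot foresee sign-ups, $\mathbb E[Z_i]=\sum_tp_{i,t}\mu_{i,t}$. Hence
$$\mathrm{OPT}\le B+Y\le\sum_i c_i. \tag{4}$$

**Step 2: Bounding the Pseudo-Rewards from Both Sides**

**Lemma 1 (Lower Bound via Volunteers).** $\ \mathbb E[L]\ge\sum_i y_i\big(\mathbb E[w(F_i)]-\delta\big)$.

*Proof.* Fix an internal volunteer $t$ and the history before $t$. Let $a$ be AC's recommendation, and write $f_j=F_{j,t-1}$. We claim that for every $i$,
$$\mu_{a,t}\,w(f_a)\ge\mu_{i,t}\,\big(w(f_i)-\delta\big)^+. \tag{5}$$
We may assume $\mu_{i,t}>0$ and $w(f_i)>0$, since otherwise the right side vanishes. AC's rule gives $\mu_{a,t}\psi(f_a)\ge\mu_{i,t}\psi(f_i)$, and the MCPR gives $\mu_{a,t}\le\sigma\mu_{i,t}$. Therefore
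$$\begin{aligned}
\mu_{a,t}\,w(f_a)&\ge e^s\mu_{a,t}\psi(f_a)-(e^s-1)\mu_{a,t}\\
&\ge e^s\mu_{i,t}\psi(f_i)-(e^s-1)\sigma\mu_{i,t}=\mu_{i,t}\big(w(f_i)-\delta\big).
\end{aligned}$$
The left side is also non-negative, so (5) follows.

The left side of (5) is the conditional expectation of $L_t$, and $w(f_i)\ge w(F_i)$ by (1). Thus $\mathbb E[L_t]\ge\mu_{i,t}v_i$ for every $i$, where $v_i=\mathbb E[(w(F_i)-\delta)^+]\ge0$. Since $\sum_ip_{i,t}\le1$,
$$\mathbb E[L]\ge\sum_t\sum_i p_{i,t}\,\mu_{i,t}\,v_i\ge\sum_i y_iv_i\ge\sum_i y_i\big(\mathbb E[w(F_i)]-\delta\big).\qquad\square$$

**Lemma 2 (Upper Bound via Opportunities).** *On every sample path,* $L\le\sum_i\big(c_iW(F_i)+A_i/(2\underline c)\big)$.

*Proof.* A sign-up for a full opportunity earns $w(1)=0$. By (1), the $k$th internal sign-up that fills capacity of $i$ finds a fill rate of at least $(k-1)/c_i$. As $w$ is non-increasing and $1$-Lipschitz, this sign-up earns at most
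$$w\Big(\frac{k-1}{c_i}\Big)\le c_i\int_{(k-1)/c_i}^{k/c_i}w(r)\,dr+\frac1{2c_i}.$$
Summing over $k\le I_{i,T}$ gives $c_iW(I_{i,T}/c_i)+I_{i,T}/(2c_i)$. Now use $I_{i,T}/c_i\le F_i$ and $I_{i,T}\le A_i$, and sum over $i$. $\square$

**Step 3: Bounding the Competitive Ratio**

Because $A_i=b_i+u_iF_i$ and $c_i=b_i+u_i$,
$$\begin{aligned}
A_i-c_iW(F_i)&=b_i\big(1-W(F_i)\big)+u_i\big(F_i-W(F_i)\big)\\
&\ge b_i\big(1-W(1)\big)+y_i\big(F_i-W(F_i)\big)\\
&\ge b_i(\gamma+s)+y_i\big(\gamma-w(F_i)\big).
\end{aligned}\tag{6}$$
The second line uses $0\le w\le1$ and $y_i\le u_i$. The third is (3) at $x=1$ and at $x=F_i$.

Apply Lemma 2, and then Lemma 1 together with (6). The terms in $w(F_i)$ cancel:
$$\frac{\mathrm{AC}}{\kappa}\ \ge\ \mathbb E[L]+\sum_i\mathbb E\big[A_i-c_iW(F_i)\big]\ \ge\ \gamma(B+Y)+sB-\delta Y. \tag{7}$$
By (4), $B\ge\beta(B+Y)$, and so $Y\le(1-\beta)(B+Y)$. The right side of (7) is therefore at least
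$$\big(\gamma+\beta s-(1-\beta)\delta\big)(B+Y)=R(s)(B+Y).$$
If $R(s)\ge0$, the theorem follows from (4). If $R(s)<0$, it is trivial. $\square$

Inequality (7) explains the parameter $s$. Shifting the weight lowers the base ratio to $\gamma$, earns a bonus $s$ on each unit that external traffic can fill, and costs $\delta$ on each remaining unit of the benchmark.

### 5.2. Proof of Theorem A

Let $z=\max\{\beta,\kappa R^*\}\in(0,1]$. By (1) and (4), $\mathrm{AC}\ge B\ge\beta\,\mathrm{OPT}$. Together with Theorem B, this shows that the competitive ratio is at least $z$. It remains to check that $z$ satisfies (2), for then $z\ge\max\{\beta,z^*\}$.

The first constraint holds because $\kappa\ge e^{-1/\underline c}$ and $R(0)=1-1/e$.

For the second, put $s=(\beta-\sigma+z)^+/z$, which lies in $[0,1]$ because $\sigma\ge1\ge\beta$. The argument of $\breve g$ in (2) is the convex combination $z\,(s,1-s)+(1-z)\,(0,0)$. Since $\breve g$ is convex and lies below $g$, its value there is at most
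$$G:=z\,g(s,1-s)+(1-z)\,g(0,0)=1-1/e+z\,(e^{-s}-1+s).$$
As $G>0$, it suffices to show $G\le z/\kappa$. If $s=0$, this holds because $G=R(0)$. If $s>0$, then $\sigma(1-\beta)\le\sigma-\beta=z(1-s)$. Rearranging $R(s)$, and using also $\beta\le z$ and $e^s\ge1+s$,
$$\begin{aligned}
z/\kappa\ \ge\ R(s)&=e^s(1-1/e)-\sigma(1-\beta)(e^s-1)-\beta(e^s-1-s)\\
&\ge e^s(1-1/e)-z(1-s)(e^s-1)-z(e^s-1-s)\\
&=e^sG-z(e^s-1).
\end{aligned}$$
Since $\kappa\le1$, we conclude that $e^sG\le z/\kappa+z(e^s-1)\le e^sz/\kappa$. $\square$

**Remark 1 (A Stronger Program).** The case $s>0$ uses the choice of $s$ only through $\sigma(1-\beta)\le z(1-s)$. So Theorem A remains true if $\beta-\sigma+z$ is replaced in (2) by $z-\sigma(1-\beta)$, which is at least as large. This variant appears to be the one plotted in Figure 2(c) of MRSS.

## 6. Conclusion

Analyzing AC with a shifted and truncated copy of its own trade-off function gives both of its known guarantees for general arrivals from one inequality. The bound is asymptotically tight when $\sigma=1$. We do not claim tightness for $\sigma>1$, where the exact competitive ratio of AC remains to be determined.

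## Appendix. Model Extensions

MRSS extend their main guarantee to two further settings. Our proof covers both.

**Stochastic external sign-ups.** Suppose external volunteers sign up independently with given probabilities, and the benchmark knows their decisions in advance. Define $b_i$ from the realized external sign-ups, and let $\beta=\mathbb E[B]/\sum_ic_i$.

Conditioning on the external decisions gives an instance of the base model. So (4), (7) and $\mathrm{AC}\ge B$ hold conditionally. These inequalities are linear, and therefore hold unconditionally with $\mathbb E[B]$ and $\mathbb E[Y]$ in place of $B$ and $Y$. The rest of Section 5 is unchanged.

**Ranked recommendations.** In the opportunity-agnostic cascade model, internal volunteer $t$ receives a list of at most $K$ distinct opportunities and views at most one. Position $k$ is viewed with a probability $P_{k,t}$ that is non-increasing in $k$ and does not depend on the list. A view of $i$ leads to a sign-up with probability $\mu_{i,t}$. The ranking version of AC lists the opportunities with the highest scores $\mu_{i,t}\psi(F_{i,t-1})$, in decreasing order.

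Let $p_{i,t}$ now be the probability that $t$ views $i$ under $\mathrm{OPT}$. Only the proof of Lemma 1 changes. In its notation, set
$$q_i=\Big(e^s\mu_{i,t}\psi(f_i)-(e^s-1)\max_j\mu_{j,t}\Big)^+.$$
Then
$$\mu_{i,t}\big(w(f_i)-\delta\big)^+\le q_i\le\mu_{i,t}\,w(f_i).$$
If $\mu_{i,t}=0$, all three terms vanish. Otherwise the inequalities follow from $\mu_{i,t}\le\max_j\mu_{j,t}\le\sigma\mu_{i,t}$, as in the proof of (5).

Since $q_i$ is a non-decreasing function of the score, the algorithm's list maximizes $\sum_kP_{k,t}\,q_{i_k}$ over all lists $(i_1,i_2,\dots)$. Hence $\mathbb E[L_t]\ge\sum_kP_{k,t}\,\mu_{i_k,t}\,v_{i_k}$ for every fixed list. Averaging over the distribution of the list shown by $\mathrm{OPT}$ gives $\mathbb E[L_t]\ge\sum_ip_{i,t}\mu_{i,t}v_i$, which is all that the last line of the proof of Lemma 1 needs.
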